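\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide,microtype}
\usepackage[unicode]{hyperref}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Int}{Int}
\newcommand{\vep}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Uniformly differentiable mappings from $\ell_\infty(\Gamma)$]
{A short proof of Rosenthal's theorem for uniformly differentiable mappings from $\ell_\infty(\Gamma)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a uniformly differentiable mapping from the unit ball of
$\ell_\infty(\Gamma)$ into a Banach space, and suppose that
$c=\inf_{\gamma\in\Gamma}\|F(e_\gamma)-F(0)\|>0$. Assuming GCH and that $\Gamma$
is an infinite regular cardinal, H\'ajek and Perneck\'a proved that the derivative
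of $F$ at some point is an isomorphism on $\ell_\infty(\Gamma')$ for a set
$\Gamma'\subset\Gamma$ of full cardinality. We give a short self-contained proof,
which consists of finitely many applications of Rosenthal's disjointification
lemma and one telescoping sum. It works in ZFC for every infinite set $\Gamma$,
and the lower bound for the isomorphism can be taken arbitrarily close to $c$.
\end{abstract}

\maketitle

\section{Introduction}

An operator on $c_0$ or $\ell_\infty$ which keeps the unit vectors away from zero
must preserve a copy of the whole space. For $c_0$ this goes back to
Pe\l czy\'nski (see \cite[Theorem 4.51]{FHHMZ}). For $\ell_\infty(\Gamma)$, whose
unit vectors we write as $e_\gamma$, it is due to Rosenthal.

\begin{theorem}[\cite{R}]\label{thm:R}
Let $T$ be a bounded linear operator from $\ell_\infty(\Gamma)$, $\Gamma$ infinite,
into a Banach space. If $\inf_{\gamma\in\Gamma}\|T(e_\gamma)\|>0$, then $T$ is an
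isomorphism on $\ell_\infty(\Gamma')$ for some $\Gamma'\subset\Gamma$ with
$\card\Gamma'=\card\Gamma$.
\end{theorem}

Nonlinear versions of Pe\l czy\'nski's result are treated in
\cite[Chapter 6]{HJ}. H\'ajek and Perneck\'a \cite[Theorem 6]{HP} extended
Theorem \ref{thm:R} to mappings $F$ with a uniformly continuous derivative on the
unit ball: if GCH holds, $\Gamma$ is an infinite regular cardinal and
$\inf_\gamma\|F(e_\gamma)-F(0)\|>0$, then $dF(x)$ satisfies the conclusion of
Theorem \ref{thm:R} for some $x$. Their proof, the only one we know of, rests on a
lemma of H\'ajek about smooth functions on $\ell_\infty^n$ (\cite{Ha},
\cite[Lemma 6.27]{HJ}). It extracts a long basic sequence from the vectors
$F(e_\gamma)-F(0)$ by a theorem of Talponen, reindexes $\Gamma$ as a tree with the
help of GCH, builds a branch by transfinite induction, and ends with an appeal to
Theorem \ref{thm:R}.

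The proof given here (Theorem \ref{thm:main}) uses none of these tools, and it
needs neither GCH nor regularity. The idea is as follows. Starting from $0$, we
raise the coordinates in a set $A_1$ by $1/n$, then those in a smaller set $A_2$ by
another $1/n$, and so on, $n$ times. For $\gamma\in A_n$ we also run this process
from $e_\gamma$, holding the $\gamma$-th coordinate at $1$. The two paths end at
the same point. The sets can be chosen so that, along both paths, a functional
norming $F(e_\gamma)-F(0)$ hardly detects the motion of the coordinates other than
$\gamma$. The difference between $F(e_\gamma)$ and $F(0)$ must then be accounted
for by the derivatives in the direction $e_\gamma$ along the first path, and that
path does not depend on $\gamma$.

The sets are supplied by Rosenthal's lemma \cite[Lemma 1.1]{R}, for which we
include Kupka's short argument \cite{K}. Moving through the ball of $c_0$ in small
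steps that the derivative almost annihilates is an old device, used by Wells
\cite{W}, and comparisons of nearby step vectors are familiar from the work around
H\'ajek's lemma \cite{Ha,HJ}. What we add is the use of Rosenthal's lemma to choose
the steps for all the norming functionals and both paths at once. At the end of the
note we observe that the same proof gives the finite-dimensional theorem of
\cite{HP}, with explicit bounds, as well as H\'ajek's lemma.

Let us fix the notation. All Banach spaces are real, and $B$ is the closed unit
ball of $\ell_\infty(\Gamma)$. For $A\subset\Gamma$, $\chi_A$ is the indicator of
$A$, and $\ell_\infty(A)$ is the subspace of vectors vanishing outside $A$. The
coordinatewise maximum of $x$ and $y$ is $x\vee y$. As in \cite{HJ,HP},
$\mathcal C^{1,+}(B;X)$ consists of the continuous mappings $F\colon B\to X$ whose
Fr\'echet derivative $dF$ exists and is uniformly continuous on $\Int B$. Thus
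$dF$ has a \emph{modulus}, that is, a non-decreasing function
$\omega\colon[0,\infty)\to[0,\infty)$ with $\lim_{t\to0}\omega(t)=0$ and
$\|dF(x)-dF(y)\|\le\omega(\|x-y\|)$. In particular, $dF$ is bounded.

\section{Auxiliary results}

Let $F\in\mathcal C^{1,+}(B;X)$ and let $\omega$ be a modulus of $dF$. We extend
$dF$ to $B$ by uniform continuity. Then
\begin{equation}\label{eq:taylor}
\|F(y)-F(x)-dF(x)[y-x]\|\le\omega(\|y-x\|)\,\|y-x\|\qquad(x,y\in B).
\end{equation}
For interior points this is the mean value inequality. In general, apply it to
$tx$ and $ty$ and let $t\uparrow1$.

The \emph{variation} of a functional $\psi\in\ell_\infty(\Gamma)^*$ is given by
\[
|\psi|(A)=\sup\{\psi(u):u\in B\cap\ell_\infty(A)\}\qquad(A\subset\Gamma).
\]
It is a non-negative finitely additive measure of total mass $\|\psi\|$, and
$|\psi(u)|\le|\psi|(A)\,\|u\|$ for $u\in\ell_\infty(A)$.

We state Rosenthal's lemma so that it covers finite sets too. For the main theorem
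only infinite $\kappa$ is needed, and then $\kappa^r=\kappa$.

\begin{lemma}[\cite{R,K}]\label{lem:R}
Let $\kappa\ge1$ be a cardinal, $r\in\N$, $\vep>0$, and let $A$ be a set of
cardinality $\kappa^r$. Suppose that $\mu_\gamma$, $\gamma\in A$, are non-negative
finitely additive measures on the subsets of $A$ with
$\mu_\gamma(A\setminus\{\gamma\})\le r\vep$. Then there is $A'\subset A$ of
cardinality $\kappa$ such that $\mu_\gamma(A'\setminus\{\gamma\})\le\vep$ for all
$\gamma\in A'$.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=1$ take $A'=A$. For $r>1$ split $A$ into
$\kappa^{r-1}$ pieces of cardinality $\kappa$. If none of them can serve as $A'$,
choose from each piece $P$ a point $\gamma$ with
$\mu_\gamma(P\setminus\{\gamma\})>\vep$, and let $S$ be the set of chosen points.
Since $S\setminus\{\gamma\}$ and $P\setminus\{\gamma\}$ are disjoint,
$\mu_\gamma(S\setminus\{\gamma\})\le(r-1)\vep$. As $\card S=\kappa^{r-1}$, the
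inductive hypothesis applies to $S$.
\end{proof}

\section{Main results}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be an infinite set, $X$ a Banach space, and let
$F\in\mathcal C^{1,+}(B;X)$ satisfy
$c=\inf_{\gamma\in\Gamma}\|F(e_\gamma)-F(0)\|>0$. Then for every $\vep\in(0,c/4)$
there are $x\in\Int B$ and $\Gamma'\subset\Gamma$ with $\card\Gamma'=\card\Gamma$
such that
\begin{equation}\label{eq:goal}
\|dF(x)[u]\|\ge(c-4\vep)\|u\|\qquad\text{for all }u\in\ell_\infty(\Gamma').
\end{equation}
Thus $dF(x)$ is an isomorphism on $\ell_\infty(\Gamma')$, and $X$ contains a copy
of $\ell_\infty(\Gamma)$.
\end{theorem}

\begin{proof}
Let $\omega$ be a modulus of $dF$, let $L$ be a bound for $\|dF\|$, and fix
$n\in\N$ with $\omega(1/n)\le\vep$. For each $\gamma$ choose a norm-one
$\phi_\gamma\in X^*$ such that $f_\gamma=\phi_\gamma\circ F$ satisfies
$f_\gamma(e_\gamma)-f_\gamma(0)\ge c$.

Put $A_0=\Gamma$ and $x_0=0$. Suppose that $i<n$ and that we have a set $A_i$ of
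cardinality $\card\Gamma$ and a vector $x_i$ with coordinates in $[0,i/n]$. The
measures
\[
\mu_{i,\gamma}=|df_\gamma(x_i)|+|df_\gamma(x_i\vee e_\gamma)|\qquad(\gamma\in A_i)
\]
have mass at most $2L$. So Lemma \ref{lem:R}, with any $r\ge2L/\vep$, gives
$A_{i+1}\subset A_i$ of cardinality $\card\Gamma$ such that
\begin{equation}\label{eq:small}
\mu_{i,\gamma}(A_{i+1}\setminus\{\gamma\})\le\vep
\qquad\text{for all }\gamma\in A_{i+1}.
\end{equation}
Put $x_{i+1}=x_i+\frac1n\chi_{A_{i+1}}$. We stop once $A_n$ and $x_n$ are defined.

Fix $\gamma\in A_n$, and write $y_i=x_i\vee e_\gamma$ and
$h_i=\chi_{A_{i+1}\setminus\{\gamma\}}$. Then $y_0=e_\gamma$, and $y_n=x_n$ because
$x_n(\gamma)=1$. Moreover, $x_{i+1}-x_i=\frac1n(e_\gamma+h_i)$ and
$y_{i+1}-y_i=\frac1nh_i$, and both steps have norm at most $1/n$. Using first
\eqref{eq:taylor} and then \eqref{eq:small}, we get
\begin{align*}
c\le f_\gamma(e_\gamma)-f_\gamma(0)
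&=\sum_{i=0}^{n-1}\Bigl(\bigl(f_\gamma(x_{i+1})-f_\gamma(x_i)\bigr)
   -\bigl(f_\gamma(y_{i+1})-f_\gamma(y_i)\bigr)\Bigr)\\
&\le\frac1n\sum_{i=0}^{n-1}\Bigl(df_\gamma(x_i)[e_\gamma]+df_\gamma(x_i)[h_i]
   -df_\gamma(y_i)[h_i]+2\vep\Bigr)\\
&\le\frac1n\sum_{i=0}^{n-1}df_\gamma(x_i)[e_\gamma]+3\vep.
\end{align*}
Hence for each $\gamma\in A_n$ there is $i<n$ with
$df_\gamma(x_i)[e_\gamma]\ge c-3\vep$. There are only finitely many values of $i$,
so one of them works for all $\gamma$ in a set $\Gamma'\subset A_n$ of cardinality
$\card\Gamma$. Take this $i$ and put $x=x_i$, so that $\|x\|\le i/n<1$.

Finally, let $u\in\ell_\infty(\Gamma')$ and $\gamma\in\Gamma'$. The vector
$u-u(\gamma)e_\gamma$ vanishes outside $A_{i+1}\setminus\{\gamma\}$, so by
\eqref{eq:small},
\[
\|dF(x)[u]\|\ge\bigl|df_\gamma(x)[u]\bigr|\ge(c-3\vep)|u(\gamma)|-\vep\|u\|.
\]
Taking the supremum over $\gamma\in\Gamma'$ gives \eqref{eq:goal}.
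\end{proof}

\begin{remark*}
Theorem \ref{thm:main} contains \cite[Theorem 6]{HP} and Theorem \ref{thm:R}. For
singular $\Gamma$ it also strengthens \cite[Corollary 7]{HP}, which under GCH gives
copies of $\ell_\infty(\Lambda)$ for $\Lambda<\Gamma$. The mapping $F(x)=cx$ shows
that the constant in \eqref{eq:goal} cannot in general exceed $c$.
\end{remark*}

Keeping count of the sizes of the sets $A_i$ gives a finite-dimensional version.

\begin{theorem}\label{thm:finite}
Let $\Gamma$ be a finite set, $X$ a Banach space, and let
$F\in\mathcal C^{1,+}(B;X)$ be an $L$-Lipschitz mapping whose derivative has
modulus $\omega$. Let $c>4\vep>0$, and let $m,n,r\in\N$ be such that
$\omega(1/n)\le\vep$ and $r\ge2L/\vep$. If $\|F(e_\gamma)-F(0)\|\ge c$ for at least
$(mn)^{r^n}$ indices $\gamma$, then \eqref{eq:goal} holds for some $x\in\Int B$ and
some $\Gamma'\subset\Gamma$ with $\card\Gamma'=m$.
\end{theorem}

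\begin{proof}
Repeat the proof of Theorem \ref{thm:main}, with $A_0$ consisting of exactly
$(mn)^{r^n}$ such indices. Lemma \ref{lem:R} lets us choose $A_i$ of cardinality
$(mn)^{r^{n-i}}$. Then $\card A_n=mn$, so one of the $n$ values of $i$ works for at
least $m$ elements of $A_n$. The rest is unchanged.
\end{proof}

If $\|F(e_\alpha)-F(e_\beta)\|\ge2c$ whenever $\alpha\ne\beta$, then
$\|F(e_\gamma)-F(0)\|\ge c$ for all but at most one $\gamma$. So
Theorem \ref{thm:finite} implies \cite[Theorem 8]{HP}, which was obtained there by
means of ultraproducts. For $X=\R$ and $m=2$ the conclusion of
Theorem \ref{thm:finite} is impossible. Hence $|F(e_\gamma)-F(0)|<c$ for all but
fewer than $(2n)^{r^n}$ indices $\gamma$, which is H\'ajek's lemma.

\end{document}
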